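\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal D}
\newcommand{\CO}{\mathcal O}
\newcommand{\dfan}{\mathcal S}
\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\tT}{\widetilde T}
\newcommand{\twt}{\widetilde\omega}
\newcommand{\tsigma}{\widetilde\sigma}
\newcommand{\xvert}{\mathbf{vert}}
\newcommand{\xray}{\mathbf{ray}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
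\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title{A Short Proof of the Upgrade Theorem for Torus Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Ilten and R.~Vollmert have shown how to turn a torus invariant p-divisor into a p-divisor for the action of a larger torus. We give a short proof of their theorem in its full generality. Semiampleness of the upgraded divisor is read off from one equation of integral dependence. Semiprojectivity of its locus and bigness are then quick consequences.
\end{abstract}
\maketitle

\section*{Introduction}
By a \emph{$T$-variety} one means a normal variety on which an algebraic torus $T$ acts effectively. In \cite{AH06}, K.~Altmann and J.~Hausen showed that the affine $T$-varieties are exactly the varieties $X(\D)$ attached to \emph{p-divisors}. These are divisors $\D$ with polyhedral coefficients which satisfy certain positivity conditions, see Definition~\ref{def:pdiv}. General $T$-varieties are glued from affine ones by means of \emph{divisorial fans} \cite{AHS08}. An overview of the theory is given in \cite{survey}.

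Suppose that a second torus $T'$ acts on the variety $Y$ carrying $\D$ and leaves $\D$ invariant. Then $T\times T'$ acts on $X(\D)$. In \cite{IV13}, N.~Ilten and R.~Vollmert wrote down a polyhedral divisor $\tD$ for this larger action. Their main result, \cite[Theorem 2.2]{IV13}, says that $\tD$ is again a p-divisor if $Y$ comes from a contraction-free divisorial fan on a smooth variety. The goal of this note is a simpler proof of that result, which is restated as Theorem~\ref{thm:main}.

The difficulty lies in the positivity of $\tD$. The proof in \cite[Section 3]{IV13} begins with a criterion for global generation in terms of support functions and derives a sharpness property from it. It then uses the polyhedral description of equivariant morphisms and a properness criterion of H.~S\"u\ss{} to show that the slices of the fan have convex support. Finally, it takes the Altmann--Hausen p-divisor on the Chow quotient of an auxiliary variety, and compares the two divisors on a common birational model by a convexity argument. The theorem is also treated in R.~Vollmert's thesis \cite{Vol12}, on the basis of the same joint work; we know of no other proof. The converse problem of finding an invariant p-divisor for a subtorus is considered by P.~Dighe and V.~M.~Mallick in \cite{DM23}.

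None of these steps is needed here. We observe that a local generator of a multiple of a divisor $\tD(w)$ is integral over the algebra generated by global sections. An equation of integral dependence then shows that the global sections have no common zero, see Lemma~\ref{lemma:sa}. Semiampleness in turn provides an inverse for the natural map from a GIT quotient to the locus of $\tD$, so this locus is semiprojective, see Lemma~\ref{lemma:sp}. Bigness and the full dimension of the weight cone both come from a single homogeneous section, see Lemma~\ref{lemma:big}. Apart from the description of invariant divisors, on which the definition of $\tD$ rests, our tools are the finiteness theorem for proper morphisms and the existence of GIT quotients.

The techniques themselves are classical. Lemma~\ref{lemma:sa} is an equivariant relative of the fact that semiampleness descends along surjections of normal projective varieties, see \cite[Lemma 2.1]{FL19}. Mapping a relative spectrum properly to an affine variety is a standard route to Zariski's finite generation theorem, and appears in \cite[Theorem 3.1]{AH06}. The base of a p-divisor is built from GIT quotients in \cite[Sections 5 and 6]{AH06}, and Lemma~\ref{lemma:big} is a variant of Kodaira's lemma.

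Sections~\ref{sec:div} and~\ref{sec:up} contain the definitions and the formal part of the theorem. The two computations there are those of \cite{PS11} and \cite{IV13}, and are included for completeness. The new argument occupies Section~\ref{sec:pos}.

\section{Polyhedral Divisors and Invariant Divisors}\label{sec:div}
We keep the conventions of \cite{IV13}. Varieties are integral and separated, and the ground field $\CC$ is algebraically closed of characteristic zero. A divisor $D$ on a normal variety $Y$ may have coefficients in $\QQ\cup\{\infty\}$. Removing from $Y$ the prime divisors with coefficient $\infty$ leaves the \emph{locus} $\loc D$, and properties of $D$ always refer to its restriction to the locus. We write $L(D)$ for the space consisting of $0$ and all $f\in\CC(Y)^*$ with $\Div f+D\geq0$. A $\QQ$-Cartier divisor is \emph{semiample} if a positive multiple is base-point free. It is \emph{big} if a positive multiple has a nonzero section whose nonvanishing set is affine.

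Let $T$ be a torus with character lattice $M$ and dual lattice $N$. Fix a polyhedral cone $\sigma\subset N_\QQ$ with dual $\omega\subset M_\QQ$. In a \emph{polyhedral divisor} $\D=\sum_P\D_P\otimes P$ with tailcone $\sigma$, each prime divisor $P\subset Y$ has a coefficient $\D_P$ which is either empty or the sum of a polytope and $\sigma$, and almost all coefficients equal $\sigma$. We identify $\D$ with the map
$$
\omega\ni u\mapsto\D(u)=\sum_P\min\pair{\D_P}{u}\cdot P,
$$
where $\min\emptyset=\infty$. All $\D(u)$ have the same locus $\loc\D$, and we set
$$
X(\D)=\Spec\bigoplus_{u\in\omega\cap M}L(\D(u))\cdot\chi^u.
$$

\begin{definition}\label{def:pdiv}
A polyhedral divisor $\D$ is a \emph{p-divisor} if
\begin{enumerate}
\item $\D(u)$ is $\QQ$-Cartier and semiample for all $u\in\omega$;
\item $\loc\D$ is \emph{semiprojective}, that is, projective over an affine variety;
\item $\omega$ is full-dimensional, and $\D(u)$ is big for all $u$ in its interior.
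\end{enumerate}
\end{definition}

Now let $T'$ be a torus with lattices $M'$ and $N'$, and let $Y=X(\dfan)$ be the $T'$-variety given by a divisorial fan $\dfan$ on a normal variety $Y'$. Thus $\dfan$ is a finite set of p-divisors $\mathcal E$ on $Y'$, and $Y$ is glued from the charts $X(\mathcal E)$, see \cite{AHS08}. We use two facts about $Y$.

First, $Y$ has an invariant open subset $U_0\times T'$, with $U_0\subset Y'$ open and dense, cf.\ \cite[Theorem 3.1]{AH06}. The homogeneous rational functions on $Y$ are the products $f\chi^{u'}$ with $f\in\CC(Y')$ and $u'\in M'$.

Secondly, L.~Petersen and H.~S\"u\ss{} have determined the invariant prime divisors of $Y$ \cite[Propositions 3.13 and 3.14]{PS11}. There is one divisor $D_\rho$ for each $\rho$ in a finite set $\xray(\dfan)$ of rays in $N'_\QQ$. For each prime divisor $P\subset Y'$, there is one divisor $D_{P,v}$ for each $v$ in a subset $\xvert_P(\dfan)$ of the vertices of the polyhedra $\mathcal E_P$. There are no others, and
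\begin{equation}\label{eq:div}
\Div(f\chi^{u'})=\sum_\rho\pair{v_\rho}{u'}D_\rho+\sum_{P,v}\mu(v)\big(\pair{v}{u'}+\ord_Pf\big)D_{P,v}.
\end{equation}
Here $v_\rho$ is the primitive generator of $\rho$, and $\mu(v)$ is the order of $v$ in $N'_\QQ/N'$. For almost all $P$ we have $\xvert_P(\dfan)=\{0\}$, because the $\mathcal E_P$ are cones and $(P\cap U_0)\times T'$ is a divisor.

Given an invariant divisor $D=\sum a_\rho D_\rho+\sum\mu(v)b_{P,v}D_{P,v}$ on $Y$, put
\begin{align*}
\Box^D&=\{u'\in M'_\QQ\mid\pair{v_\rho}{u'}+a_\rho\geq0\text{ for all }\rho\in\xray(\dfan)\},\\
\Psi^D(u')&=\sum_P\min_{v\in\xvert_P(\dfan)}\big(\pair{v}{u'}+b_{P,v}\big)\cdot P\qquad(u'\in\Box^D).
\end{align*}
Each coefficient of $\Psi^D$ is a minimum of affine functions, so $\Psi^D$ is concave.

\begin{prop}[cf.\ {\cite[Proposition 1.4]{IV13}}]\label{prop:sec}
Every invariant divisor $D$ satisfies
$$
L(D)=\bigoplus_{u'\in\Box^D\cap M'}L(\Psi^D(u'))\cdot\chi^{u'}.
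$$
\end{prop}
\begin{proof}
Shrink $U_0$ so that $U_0\times T'$ misses the support of $D$. Then $L(D)$ is a $T'$-stable subspace of $\CO(U_0)[M']$, so it is spanned by homogeneous elements. By \eqref{eq:div}, the coefficients of the $D_\rho$ in $\Div(f\chi^{u'})+D$ are nonnegative exactly when $u'\in\Box^D$. Those of the $D_{P,v}$ are then nonnegative exactly when $\Div f+\Psi^D(u')\geq0$.
\end{proof}

\section{The Upgrade Theorem}\label{sec:up}
Let $\D$ be a polyhedral divisor on $Y=X(\dfan)$ with tailcone $\sigma\subset N_\QQ$, and assume that every $\D(u)$ is $T'$-invariant. We may then write
$$
\D=\sum_\rho\Delta_\rho\otimes D_\rho+\sum_{P,v}\Delta_{P,v}\otimes\mu(v)D_{P,v}.
$$
The torus $\tT=T\times T'$ acts on $X(\D)$. The \emph{upgrade} of $\D$ is the map $\tD$ from $\twt$ to divisors on $Y'$ defined by
$$
\twt=\{(u,u')\mid u\in\omega,\ u'\in\Box^{\D(u)}\},\qquad\tD(u,u')=\Psi^{\D(u)}(u').
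$$

\begin{prop}[cf.\ {\cite[Proposition 2.1]{IV13}}]\label{prop:dual}
The set $\twt$ is a polyhedral cone, whose dual $\tsigma$ is generated by $\sigma\times\{0\}$ and the sets $\Delta_\rho\times\{v_\rho\}$. The map $\tD$ is the polyhedral divisor with coefficients
$$
\tD_P=\conv\Big(\bigcup_{v\in\xvert_P(\dfan)}\Delta_{P,v}\times\{v\}\Big)+\tsigma.
$$
\end{prop}
\begin{proof}
Write $\Delta_\rho=\conv A_\rho+\sigma$ and $\Delta_{P,v}=\conv A_{P,v}+\sigma$ with finite, possibly empty, sets $A_\rho$ and $A_{P,v}$. Then $\twt$ is the subset of $\omega\times M'_\QQ$ on which the finitely many linear forms $(x,v_\rho)$, $x\in A_\rho$, are nonnegative. This gives the first claim. On $\twt$, the coefficient of $P$ in $\tD$ is the minimum of the finitely many linear forms $(x,v)$ with $v\in\xvert_P(\dfan)$ and $x\in A_{P,v}$. Adding $\tsigma$ to their convex hull gives the displayed set. For almost all $P$, the only vertex is $0$ and $\Delta_{P,0}=\sigma$, so that $\tD_P=\tsigma$.
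\end{proof}

The fan $\dfan$ is called \emph{contraction-free} if each of its members has affine locus.

\begin{theorem}[Ilten--Vollmert]\label{thm:main}
The upgrade $\tD$ is a polyhedral divisor, defined on the polyhedral cone $\twt$, and $X(\tD)=X(\D)$ with the same $\tT$-action. Assume moreover that $\D$ is a p-divisor, $\dfan$ is contraction-free, and $Y'$ is smooth. Then $\tD$ is a p-divisor, and $\twt$ is the weight cone of the $\tT$-action on $X(\D)$.
\end{theorem}

The proof will be completed in Section~\ref{sec:proof}. A small example shows what has to be done.

\begin{ex}[A split $\PP^1$-bundle]
Let $E_0,E_1$ be integral divisors on a smooth projective variety $Y'$, and let $T'=\CC^*$ act on the fibers of $Y=\PP(\CO(E_0)\oplus\CO(E_1))$. The tautological class contains an invariant divisor $D$ with $\Box^D=[0,1]$ and $\Psi^D(u')=(1-u')E_0+u'E_1$. The upgrade of $\D(u)=uD$, $u\geq0$, is therefore
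$$
\tD(u,u')=(u-u')E_0+u'E_1,\qquad0\leq u'\leq u.
$$
If $D$ is semiample, then so are $E_0$ and $E_1$, by restriction to the two invariant sections of $Y\to Y'$. In general such sections need not exist, and integral dependence will take their place.
\end{ex}

\section{Descent of Positivity}\label{sec:pos}
In Sections~\ref{sec:sa}--\ref{sec:big}, we assume that $\D$ is a p-divisor, $\dfan$ is contraction-free, and $Y'$ is smooth. We set
$$
V=\loc\D\subset Y,\qquad B=\loc\tD\subset Y'.
$$
Thus $V$ is a semiprojective $T'$-variety, and $B$ is obtained from $Y'$ by removing those $P$ for which no $D_{P,v}$ meets $V$.

Each chart $X(\mathcal E)$ maps to the spectrum of its ring of invariants, which is the affine variety $\loc\mathcal E$. The inclusion $\CC(Y')\subset\CC(Y)$ therefore comes from a dominant invariant morphism $\pi\colon Y\to Y'$. By \eqref{eq:div}, the valuation of $D_\rho$ is trivial on $\CC(Y')$, while that of $D_{P,v}$ restricts to $\mu(v)\ord_P$. So $D_\rho$ dominates $Y'$, the divisor $D_{P,v}$ dominates $P$, and the Cartier divisor $P$ has pullback
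\begin{equation}\label{eq:pull}
\pi^*P=\sum_{v\in\xvert_P(\dfan)}\mu(v)D_{P,v}.
\end{equation}
In particular $\pi(V)\subset B$. From now on, $\pi$ denotes the morphism $V\to B$.

We regard a $\QQ$-divisor $D$ on $V$ as a divisor on $Y$ with coefficient $\infty$ along $Y\setminus V$. If $D$ is invariant, then every $\Psi^D(u')$ has locus $B$, and it is $\QQ$-Cartier since $B$ is smooth. If moreover $0\in\Box^D$, then \eqref{eq:pull} and Proposition~\ref{prop:sec} show that $E=\Psi^D(0)$ satisfies
\begin{equation}\label{eq:key}
\pi^*E\leq D\qquad\text{and}\qquad L(kD)^{T'}=L(kE)\quad\text{for all }k\geq0.
\end{equation}

\subsection{Semiampleness}\label{sec:sa}
We use the finiteness theorem in the following form \cite[Th\'eor\`eme 3.2.1]{EGA}: if a variety $W$ is proper over an affine variety $Z$, then $\CO(W)$ is a finite $\CO(Z)$-module.

\begin{lemma}\label{lemma:sa}
Let $D$ be an invariant semiample $\QQ$-divisor on $V$. Then $\Psi^D(u')$ is semiample for every $u'\in\Box^D$.
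\end{lemma}
\begin{proof}
For sufficiently divisible $k>0$, the divisor $D'=kD+\Div\chi^{ku'}$ has $0\in\Box^{D'}$ and $\Psi^{D'}(0)=k\Psi^D(u')$. We may thus assume that $u'=0$, that $D$ is Cartier and base-point free, and that $E=\Psi^D(0)$ is Cartier.

With a variable $t$ recording degrees, consider
$$
W=\Spec_V\bigoplus_{k\geq0}\CO_V(kD)\,t^k,\qquad\CO(W)=\bigoplus_{k\geq0}L(kD)\,t^k,
$$
and let $q\colon W\to V\to B$ be the composite map. Global sections $s_1,\dots,s_n$ generating $\CO_V(D)$ give a closed embedding $W\subset V\times\Aff^n$. Since $V$ is proper over an affine variety, there is a proper morphism $r\colon W\to Z$ with $Z$ affine. As $B$ is separated, $(q,r)\colon W\to B\times Z$ is proper too.

Fix $b\in B$, an affine neighborhood $U$ of $b$, and a generator $e\in\CC(B)$ of $\CO_B(E)$ on $U$; such a generator exists once $U$ is small enough. The variety $q^{-1}(U)$ is proper over the affine variety $U\times Z$. By the finiteness theorem, $\CO(q^{-1}(U))$ is integral over the subring $\CO(U)\cdot\CO(W)$ generated by $\CO(U)$ and $\CO(W)$. Since $\pi^*E\leq D$, the function $et$ is regular on $q^{-1}(U)$. Hence for some $m\geq1$,
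$$
(et)^m=\sum_{i=1}^mc_i\,(et)^{m-i}\qquad\text{with }c_i\in\CO(U)\cdot\CO(W).
$$
By Proposition~\ref{prop:sec}, this is an identity in $\CC(B)[M'][t]$. Let $\bar c_i$ be the coefficient of $\chi^0t^i$ in $c_i$. By \eqref{eq:key}, it is an $\CO(U)$-linear combination of elements of $L(iE)$. Comparing coefficients of $\chi^0t^m$ and dividing by $e^m$, we get
$$
1=\sum_{i=1}^m\bar c_i/e^i.
$$
So for some $i\geq1$ and $f\in L(iE)$, the function $f/e^i\in\CO(U)$ does not vanish at $b$. This says that $b$ is not a base point of $iE$. The complements of the base loci of the divisors $iE$ thus cover $B$. Finitely many of them suffice, and a common multiple of the corresponding divisors is base-point free.
\end{proof}

\subsection{Semiprojectivity}
Let us recall the GIT quotient for an invariant ample Cartier divisor $H$ on the semiprojective variety $V$, see \cite[Theorems 1.1 and 1.10]{MFK94}. We have $V=\Proj R$ for the finitely generated algebra $R=\bigoplus_{k\geq0}L(kH)t^k$. The algebra $S=R^{T'}$ is finitely generated as well, so $\Proj S$ is semiprojective. Let $V^{ss}$ be the union of the affine sets $\Spec R_{(s)}$, with $s\in S$ homogeneous of positive degree. The quotients $\Spec R_{(s)}\to\Spec S_{(s)}$ glue to a surjection $p\colon V^{ss}\to\Proj S$, and every invariant morphism from $V^{ss}$ to a variety factors through $p$.

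\begin{lemma}\label{lemma:sp}
The variety $B$ is semiprojective.
\end{lemma}
\begin{proof}
Shrink $U_0$ so that $U_0\times T'\subset V$. Every divisor class on $U_0\times T'$ comes from $U_0$, and the complement of this set is invariant. Hence every divisor on $V$ is linearly equivalent to an invariant one, and we can choose an invariant very ample divisor $H$. After adding the divisor of a nonzero homogeneous element of $L(H)$, we have $H\geq0$, so $0\in\Box^H$. By Lemma~\ref{lemma:sa}, we may pass to a multiple for which $E=\Psi^H(0)$ is Cartier and base-point free.

By \eqref{eq:key} we have $S=\bigoplus_kL(kE)t^k$. Therefore $V^{ss}\neq\emptyset$, and $E$ defines a morphism $\varphi\colon B\to\Proj S$. On $V^{ss}$ we have $p=\varphi\circ\pi$, since both sides induce the inclusion $\CC(\Proj S)\subset\CC(V)$. On the other hand, $\pi$ is invariant, so on $V^{ss}$ it factors as $\pi=\psi\circ p$ for a morphism $\psi\colon\Proj S\to B$. Thus
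$$
\psi\circ\varphi\circ\pi=\pi\qquad\text{and}\qquad\varphi\circ\psi\circ p=p.
$$
As $\pi$ and $p$ are dominant, $\varphi$ and $\psi$ are mutually inverse, and $B\cong\Proj S$.
\end{proof}

\subsection{Bigness}\label{sec:big}
\begin{lemma}\label{lemma:big}
Let $D$ be an invariant $\QQ$-divisor on $V$ which is semiample and big. Then some $u_0'\in M'_\QQ$ satisfies $\pair{v_\rho}{u_0'}+a_\rho>0$ for all $\rho\in\xray(\dfan)$. Moreover, $\Psi^D(u')$ is big for every $u'$ in the interior of $\Box^D$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:sp}, there is an effective divisor $C$ on $B$ with affine complement, namely a hyperplane section. Put $F=\pi^*C+\sum_\rho D_\rho|_V$. Choose a nonzero section $s$ of a Cartier multiple $lD$ with affine nonvanishing set $V_s$, and a nonzero $g\in\CO(V_s)$ with $\Div g\geq F$ on $V_s$. For $j\gg0$ and $k=jl$, we have $gs^j\in L(kD-F)$. By Proposition~\ref{prop:sec}, this space then contains a nonzero homogeneous element $f\chi^{ku_0'}$. In view of \eqref{eq:div} and \eqref{eq:pull}, this means that
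$$
\pair{v_\rho}{u_0'}+a_\rho\geq1/k\quad\text{for all }\rho,\qquad\Div f+k\Psi^D(u_0')\geq C.
$$
This proves the first claim.

An interior point of $\Box^D$ can be written as $u'=\varepsilon u_0'+(1-\varepsilon)u_1'$ with $u_1'\in\Box^D$ and rational $0<\varepsilon<1$. By concavity,
$$
\Psi^D(u')\geq\varepsilon\Psi^D(u_0')+(1-\varepsilon)\Psi^D(u_1').
$$
By Lemma~\ref{lemma:sa}, the last term is $\QQ$-linearly equivalent to an effective divisor. Hence $\Psi^D(u')$ is $\QQ$-linearly equivalent to a divisor $G\geq(\varepsilon/k)C$. The set $B\setminus\supp G$ is the complement of an effective Cartier divisor in the affine variety $B\setminus\supp C$, so it is affine.
\end{proof}

\subsection{Back to Upgrades}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\D$ and $\dfan$ be arbitrary. The polyhedrality statements are Proposition~\ref{prop:dual}. Applying Proposition~\ref{prop:sec} to each $\D(u)$ shows that the coordinate rings of $X(\D)$ and $X(\tD)$ are the same graded subalgebra of $\CC(Y')[M\oplus M']$.

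Now make the additional assumptions. Conditions (1) and (2) of Definition~\ref{def:pdiv} hold for $\tD$ by Lemmas~\ref{lemma:sa} and~\ref{lemma:sp}. For (3), take $u$ in the interior of $\omega$ and apply Lemma~\ref{lemma:big} to $\D(u)$. The resulting point $(u,u_0')$ satisfies strictly the finitely many inequalities which cut out $\twt$ in $\omega\times M'_\QQ$. So $\twt$ is full-dimensional. If $(u,u')$ is any interior point of $\twt$, then $u$ is interior to $\omega$ and $u'$ is interior to $\Box^{\D(u)}$. Hence $\tD(u,u')$ is big by the same lemma, and $\tD$ is a p-divisor.

Finally, all weights of the coordinate ring of $X(\tD)$ lie in $\twt$. Conversely, each $w\in\twt$ has a positive multiple which occurs as a weight, since $\tD(w)$ is semiample. Thus $\twt$ is the weight cone.
\end{proof}

\begin{rem}
Contraction-freeness was used only to know that $\pi$ is a morphism. Smoothness was used only to know that Weil divisors on $Y'$ have Cartier multiples, so the proof works for any normal $\QQ$-factorial $Y'$. No quasiprojectivity of $Y'$ was assumed, and $\D$ was allowed to have empty coefficients.
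\end{rem}

\begin{thebibliography}{AIPSV12}
\bibitem[AH06]{AH06}
K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006), 557--607.

\bibitem[AHS08]{AHS08}
K.~Altmann, J.~Hausen, and H.~S\"u\ss, \emph{Gluing affine torus actions via divisorial fans}, Transform. Groups \textbf{13} (2008), 215--242.

\bibitem[AIPSV12]{survey}
K.~Altmann, N.~O. Ilten, L.~Petersen, H.~S\"u\ss, and R.~Vollmert, \emph{The geometry of $T$-varieties}, Contributions to Algebraic Geometry, Eur. Math. Soc., Z\"urich, 2012, 17--69.

\bibitem[DM23]{DM23}
P.~Dighe and V.~M. Mallick, \emph{Downgrading of a $T$-variety}, arXiv:2306.04183.

\bibitem[FL19]{FL19}
E.~Floris and V.~Lazi\'c, \emph{On the B-Semiampleness Conjecture}, \'Epijournal G\'eom. Alg\'ebrique \textbf{3} (2019), Article 12.

\bibitem[Gro61]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

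\bibitem[IV13]{IV13}
N.~O. Ilten and R.~Vollmert, \emph{Upgrading and downgrading torus actions}, J. Pure Appl. Algebra \textbf{217} (2013), 1583--1604. Numbering refers to the preprint arXiv:1103.4010.

\bibitem[MFK94]{MFK94}
D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric Invariant Theory}, third edition, Springer, Berlin, 1994.

\bibitem[PS11]{PS11}
L.~Petersen and H.~S\"u\ss, \emph{Torus invariant divisors}, Israel J. Math. \textbf{182} (2011), 481--504.

\bibitem[Vol12]{Vol12}
R.~Vollmert, Dissertation, Freie Universit\"at Berlin, 2012, doi:10.17169/refubium-4669.
\end{thebibliography}

\end{document}
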